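\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A Seifert form for knotted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cup product on the universal abelian cover of its exterior gives a torus in a homology $S^1\times S^3$ a canonical Seifert form. Its signatures yield a short proof of Ruberman's theorem extending the Levine-Tristram invariant to such tori. We also show that they recover his invariant.
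\end{abstract}
\maketitle

\section{Introduction}

A knot $K$ in an oriented homology $3$-sphere $Y$, with Seifert matrix $A$, has a Levine-Tristram invariant \cite{levine,tristram,conway}
\[
\sigma_\alpha(Y,K)=\sign\big((1-\alpha)A+(1-\bar\alpha)A^{\top}\big),\qquad \alpha\in S^1 .
\]
Ruberman \cite{ruberman} found a counterpart one dimension higher. The ambient space is a homology $S^1\times S^3$, meaning a closed oriented $4$-manifold $X$ with the integral homology of $S^1\times S^3$. It comes with a homology orientation, which is a generator $\gamma$ of $H^1(X;\Z)$. We give a new proof of his theorem.

\begin{introthm}[Ruberman]\label{T:main}
Let $X$ be a homology oriented homology $S^1\times S^3$, and let $T\subset X$ be a locally flat torus with $H_1(T;\Z)\to H_1(X;\Z)$ onto. There are integer invariants $\sigma_\alpha(X,T)$, one for each $\alpha\in S^1$, such that
\begin{enumerate}
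\item $\sigma_\alpha(S^1\times Y,S^1\times K)=\sigma_\alpha(Y,K)$ for every knot $K$ in a homology $3$-sphere $Y$;
\item $\sigma_\alpha(X,T)$ changes sign when the orientation of $X$ is reversed, and also when $\gamma$ is replaced by $-\gamma$.
\end{enumerate}
\end{introthm}

The construction is a formula. The universal abelian cover $\wh E$ of the exterior of $T$ maps properly to $\R^2$, and so carries a canonical class $u\in H^2_c(\wh E)$. If $s$ is the covering translation given by the meridian, put
\[
\theta(x,y)=\big\la u\cup (x-s^*x)\cup y,\,[\wh E]\big\ra,\qquad x,y\in H^1(\wh E,\partial\wh E;\R).
\]
This form has finite rank, and $\sigma_\alpha(X,T)$ is the signature of $(1-\alpha)\theta+(1-\bar\alpha)\theta^\top$. Invariance and property (2) can be read off from the formula. Property (1) is a Mayer-Vietoris calculation in the knot exterior. The whole proof is in Sections~\ref{S:cover} and~\ref{S:torus}.

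\subsection{Motivation and background}

Theorem~\ref{T:main} answered a question of Echeverria \cite{echeverria}, who had defined a gauge-theoretic invariant of smooth tori and asked for a topological one. Ma \cite{ma} then identified the two, up to a multiple of the Furuta-Ohta invariant, under some additional hypotheses. His proof goes through an analytic $\rho$ invariant of periodic manifolds.

In \cite{ruberman}, one performs a $0$-surgery on $T$ to get a manifold $V$, and chooses a cross-section $M^3\subset V$ dual to $\gamma$. The invariant is the average of the one-sided limits of the Atiyah-Singer invariant $\rho_\alpha(M)$. The hard part is independence of $M$. It is deduced from Milnor duality, once certain $\Z\times\Z_{p^r}$ covers of $V$ are shown to have finite-dimensional homology. That step uses a degree one map to $T^2\times S^2$ and results of Papadima-Suciu, Pajitnov and Casson-Gordon. Property (1) then rests on the $4$-dimensional interpretation of knot signatures.

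Our proof involves no surgery, cross-section or $\rho$ invariant, and it needs no information about the size of the homology of any cover. It also gives (1) exactly at the roots of the Alexander polynomial, without averaging. As a supplement, we check in Section~\ref{S:compare} that the two constructions agree.

\begin{introthm}\label{T:compare}
For every choice of $V$ and $M$, we have $\sigma_\alpha(X,T)=\rho_\alpha(M)$ for all but finitely many $\alpha$. Hence, for every $\alpha$, the invariant of \cite{ruberman} is the average of the one-sided limits of $\sigma_\alpha(X,T)$.
\end{introthm}

Theorem~\ref{T:compare} is not used in the proof of Theorem~\ref{T:main}, and neither proof uses a result from \cite{ruberman}.

The ingredients are classical. The cup product pairing on an infinite cyclic cover is Milnor's \cite{milnor}. Kawauchi \cite{kawauchi:forms} and Neumann \cite{neumann} freed it from finiteness hypotheses, and Ruberman notes that Neumann's work computes $\rho_\alpha(M)$. Taking the signature of a finite-rank cup product form on a free abelian cover is a device of Novikov \cite{novikov}. For knots, the relation between Milnor's pairing and the Seifert form is due to Erle \cite{erle}; see also Trotter \cite{trotter} and Matumoto \cite{matumoto}. Proposition~\ref{P:knot} is a version of that relation, and we prove it directly. What we add is the observation that Novikov's device, applied to the $\Z^2$ cover, produces a Seifert form of the torus itself, together with Theorem~\ref{T:compare}.

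\subsection{Notation and conventions}

Coefficients are real unless otherwise indicated. Signs in products follow the rules for differential forms, and a hypersurface is oriented by putting its normal first.

A real bilinear form $B$ has \emph{finite rank} if it is pulled back from a finite-dimensional quotient of its domain. The Hermitian form
\[
B_\alpha(x,y)=(1-\alpha)B(x,\bar y)+(1-\bar\alpha)B(\bar y,x)
\]
on the complexification then has a signature, which we write as $\sigma_\alpha(B)$. This integer is additive under orthogonal sums and changes sign with $B$. It is unchanged when $B$ is transposed or pulled back along a surjection.

A locally flat surface in a $4$-manifold has a tubular neighborhood, unique up to isotopy \cite[\S 9.3]{fq}. Its exterior is the complement of the interior of that neighborhood.

\section{Free abelian coverings}\label{S:cover}

Let $E$ be a compact oriented $(k+2)$-manifold, and let $\wh E\to E$ be a regular covering, not necessarily connected, with group $G\cong\Z^k$. Suppose that $G\otimes\R$ is oriented. Only $k=1$ and $k=2$ will occur.

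The covering is classified by a map from $E$ to the torus $(G\otimes\R)/G$, which lifts to an equivariant map $f\colon\wh E\to G\otimes\R$. Since $E$ is compact, $f$ is proper. Any two equivariant maps are joined by a straight-line homotopy, which is equivariant and so is also proper. The positive generator of $H^k_c(G\otimes\R;\Z)$ therefore pulls back to a class $u\in H^k_c(\wh E)$ that does not depend on $f$. Define a skew-symmetric form
\[
\omega(x,y)=\la u\cup x\cup y,[\wh E]\ra,\qquad x,y\in H^1(\wh E,\partial\wh E).
\]
The evaluation makes sense because the product lies in $H_c^{k+2}(\wh E,\partial\wh E)$.

\begin{lemma}\label{L:rank}
The form $\omega$ is $G$-invariant and has finite rank.
\end{lemma}

\begin{proof}
For $g\in G$ the map $f\circ g$ is again equivariant, so $g^*u=u$. As $g$ preserves orientation, it preserves $\omega$.

The Poincar\'e dual of the compactly supported class $u$ is an ordinary homology class in $H_2(\wh E,\partial\wh E)$. Represent it by a finite singular chain. Then $\omega(x,y)$ is the value of $x\cup y$ on this chain, and so depends only on the values of the cocycles $x$ and $y$ on finitely many edges.
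\end{proof}

Given an element $s\in G$, we define the \emph{Seifert form}
\begin{equation}\label{E:theta}
\theta(x,y)=\omega(x-s^*x,\,y).
\end{equation}
By the lemma, $\theta$ descends to the finite-dimensional quotient by the radical of $\omega$. Thus $\sigma_\alpha(\theta)$ is defined for all $\alpha\in S^1$.

\subsection{The Seifert form of a knot exterior}

The next result justifies the name.

\begin{proposition}\label{P:knot}
Let $E$ be the exterior of a knot $K$ in a homology sphere $Y$, and let $\wh E$ be its infinite cyclic cover. Take $s$ to be the meridian, and use it to orient $G\otimes\R$. Then $\sigma_\alpha(\theta)=\sigma_\alpha(Y,K)$ for every $\alpha\in S^1$.
\end{proposition}

\begin{proof}
Let $F\subset E$ be a connected Seifert surface, and let $A(a,b)=\lk(a^+,b)$ be the usual Seifert pairing on $H_1(F)$. The intersection form $a\cdot b=A(a,b)-A(b,a)$ is nonsingular, so there is an endomorphism $\Gamma$ of $H_1(F)$ with
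\begin{equation}\label{E:Gamma}
A(a,b)=\Gamma a\cdot b,\qquad A(b,a)=(\Gamma-1)a\cdot b .
\end{equation}

Fix a lift $F_0$ of $F$. The surfaces $F_i=s^iF_0$ divide $\wh E$ into copies of $N$, the result of cutting $E$ along $F$. For $x\in H^1(\wh E,\partial\wh E)$, let $x_i\in H_1(F)$ be Poincar\'e dual to the restriction of $x$ to $F_i$. Since $u$ is dual to $F_0$, we have
\[
\omega(x,y)=x_0\cdot y_0,\qquad (s^*x)_i=x_{i+1}.
\]

By Mayer-Vietoris, a sequence $(x_i)_{i\in\Z}$ comes from some $x$ if and only if each pair $x_i,x_{i+1}$ comes from a class in
\[
H^1(N,N\cap\partial\wh E)\cong H_2(N,F_i\sqcup F_{i+1}).
\]
This says that the pushoffs $x_i^+$ and $x_{i+1}^-$ are homologous in $N\simeq Y-F$. By Alexander duality, it is equivalent to $A(x_i,b)=A(b,x_{i+1})$ for all $b\in H_1(F)$. So the sequences that occur are exactly the solutions of
\begin{equation}\label{E:rec}
\Gamma x_i=(\Gamma-1)x_{i+1},\qquad i\in\Z .
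\end{equation}
Put $\delta x=x_1-x_0$. Then \eqref{E:rec} gives $\Gamma\delta x=x_1$, and hence
\begin{equation}\label{E:pull}
A(\delta x,\delta y)=x_1\cdot(y_1-y_0)=\omega(s^*x,s^*y)-\omega(s^*x,y)=\theta(x,y).
\end{equation}

To find the image of $\delta$, write $H_1(F)=R\oplus Q_0\oplus Q_1$. Here $Q_0=\ker\Gamma^n$ and $Q_1=\ker(1-\Gamma)^n$ for $n$ large, and $R$ is the $\Gamma$-invariant complement on which both $\Gamma$ and $1-\Gamma$ are invertible. The recursion \eqref{E:rec} respects this splitting. On $Q_0$ it gives $x_i=((\Gamma-1)^{-1}\Gamma)^nx_{i-n}=0$, and on $Q_1$ it gives $x_i=(\Gamma^{-1}(\Gamma-1))^nx_{i+n}=0$. On $R$ it has a solution for every value of $x_1$, and $\delta x=\Gamma^{-1}x_1$. So $\im\delta=R$, and \eqref{E:pull} shows that $\sigma_\alpha(\theta)=\sigma_\alpha(A|_R)$.

Finally, \eqref{E:Gamma} says that $\Gamma$ and $1-\Gamma$ are adjoint for the intersection form. Hence $Q_0$ is orthogonal to $\im(1-\Gamma)^n=R\oplus Q_0$, and $Q_1$ is orthogonal to $\im\Gamma^n=R\oplus Q_1$. All three summands are $\Gamma$-invariant, so
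\[
A=A|_R\oplus\begin{pmatrix}0&*\\ *&0\end{pmatrix}.
\]
Multiplying $Q_1$ by $-1$ takes the second summand to its negative, so its signatures vanish. Thus $\sigma_\alpha(A|_R)=\sigma_\alpha(A)=\sigma_\alpha(Y,K)$.
\end{proof}

\section{The Levine-Tristram invariant of a torus}\label{S:torus}

Let $(X,T)$ be as in Theorem~\ref{T:main}, and let $E$ be the exterior of $T$. By excision and the Thom isomorphism, the integral homology sequence of $(X,E)$ reads
\[
0=H_2(X;\Z)\longrightarrow\Z\longrightarrow H_1(E;\Z)\longrightarrow H_1(X;\Z)\longrightarrow 0,
\]
where the generator of $\Z$ goes to a meridian $\mu$. So $G=H_1(E;\Z)$ is free abelian with basis $(g,\mu)$, where $g$ is any class with $\la\gamma,g\ra=1$. Orient $G\otimes\R$ by this basis. Two choices of $g$ differ by a multiple of $\mu$, so they give the same orientation.

\begin{definition}\label{D:sigma}
Let $\wh E\to E$ be the universal abelian cover, and let $\theta$ be the form \eqref{E:theta} with $s=\mu$. Set
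\[
\sigma_\alpha(X,T)=\sigma_\alpha(\theta)\in\Z .
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The only choice in the definition is the sign of $\mu$. Changing it replaces $\omega$ by $-\omega$ and $s$ by $s^{-1}$. It therefore replaces $\theta(x,y)$ by
\[
-\omega\big(x-(s^*)^{-1}x,\,y\big)=-\omega(x,\,y-s^*y)=\theta(y,x),
\]
which has the same signatures. So $\sigma_\alpha(X,T)$ is invariant under homeomorphisms of pairs that preserve the orientation of $X$ and the class $\gamma$.

Now keep $\mu$ fixed. Reversing the orientation of $X$ negates $[\wh E]$, and reversing $\gamma$ negates $u$. In either case $\theta$ becomes $-\theta$. This proves (2).

For (1), let $E_K$ be the exterior of $K$, and let $\gamma$ be pulled back from $S^1$. Then $\wh E=\R\times\wh E_K$, and we may take $f=\mathrm{id}_\R\times f_K$. So $u$ is the product of the generator of $H^1_c(\R)$ with $u_K$. Restriction to $0\times\wh E_K$ is therefore an isomorphism
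\[
H^1(\wh E,\partial\wh E)\longrightarrow H^1(\wh E_K,\partial\wh E_K)
\]
that preserves $\omega$ and commutes with $s^*$. It identifies the two Seifert forms, and Proposition~\ref{P:knot} gives (1).
\end{proof}

\begin{remark}
The knot signature is sometimes normalized by averaging its one-sided limits. Theorem~\ref{T:main} holds in that convention too, if we average $\sigma_\alpha(X,T)$ in the same way. Indeed, the rank of $(1-\alpha)\theta+(1-\alpha^{-1})\theta^\top$ is constant outside a finite subset of $S^1$. There the signature is locally constant and has the parity of the rank. So the one-sided limits exist and their average is an integer, and (1) and (2) pass to the average.
\end{remark}

\section{Examples and comparison with the $\rho$ invariant}\label{S:compare}

\subsection{Mapping tori}

Let $J$ be a null-homologous knot in a rational homology sphere $\Sigma$. Suppose that $(X,T)$ is the mapping torus of a homeomorphism of $(\Sigma,J)$ preserving both orientations. Again $\wh E=\R\times\wh E_J$, and $u$ is dual to a Seifert surface lifted to one fiber. The proof of Proposition~\ref{P:knot} used only real coefficients, so it applies to $(\Sigma,J)$. We get $\sigma_\alpha(X,T)=\sigma_\alpha(\Sigma,J)$ for all $\alpha$. This includes the tori built from branched covers in \cite[\S 4]{ruberman}, when the branched cover is a rational homology sphere.

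\subsection{The $\rho$ invariant of a $3$-manifold}

From here on coefficients are complex. Let $M$ be a closed oriented $3$-manifold with a class $\eta\in H^1(M;\Z)$. If $(M,\eta)$ bounds a compact oriented $4$-manifold $P$, then $\rho_\alpha(M)$ is the difference between the ordinary signature of $P$ and its signature twisted by the character $\alpha^\eta$. As in \cite{ruberman}, the overall sign is chosen so that $0$-surgery on a knot gives the Levine-Tristram invariant.

The infinite cyclic cover $\wh M$, with its positive generator $s$, has forms $\omega_M$ and $\theta_M$ as in Section~\ref{S:cover}. Write $h_\alpha=(\theta_M)_\alpha$. Since $\omega_M$ is skew and $s$-invariant,
\begin{equation}\label{E:p}
h_\alpha(x,y)=\omega_M\big(p_\alpha(s^*)x,\bar y\big),\qquad p_\alpha(z)=(1-\alpha)(1-z)(1-\bar\alpha z^{-1}).
\end{equation}
In particular, $h_{-1}(x,y)=2\,\omega_M\big(x,(s^*-(s^*)^{-1})\bar y\big)$ is twice the quadratic form of Milnor and Kawauchi. For $-\pi<\phi\le\pi$, let $H_\phi$ be the generalized $e^{i\phi}$-eigenspace of $s^*$ on the quotient of $H^1(\wh M)$ by the radical of $\omega_M$. We quote the following classical formula.

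\begin{theo}[Kawauchi \cite{kawauchi:even}; see also Neumann \cite{neumann}]
For all but finitely many $\psi\in(0,\pi)$,
\[
\rho_{e^{i\psi}}(M)=\epsilon\sum_{|\phi|<\psi}\sign\big(h_{-1}|_{H_\phi}\big),
\]
where $\epsilon=\pm1$ depends only on sign conventions.
\end{theo}

An argument like Matumoto's \cite{matumoto} puts this in the form we need.

\begin{lemma}\label{L:rho}
For all but finitely many $\alpha$, we have $\rho_\alpha(M)=\sign h_\alpha$.
\end{lemma}

\begin{proof}
Both sides are unchanged when $\alpha$ is conjugated. So let $\alpha=e^{i\psi}$ with $0<\psi<\pi$ and $H_{\pm\psi}=0$. The form $h_\alpha$ is $s$-invariant, so its signature is the sum of its signatures on the $H_\phi$. The rational function $p_\alpha/p_{-1}$ is real on the circle, and its value at $e^{i\phi}\ne-1$ is
\[
r(\phi)=\frac{\sin(\psi/2)\,\sin((\psi+\phi)/2)}{\cos(\phi/2)} .
\]
Hence $h_\alpha$ and $r(\phi)h_{-1}$ have the same signature on $H_\phi$, the segment joining them being a path of Hermitian forms of constant rank.

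For $|\phi|<\psi$ we have $r(\phi)>0$. For $\psi<|\phi|<\pi$ the numbers $r(\pm\phi)$ have opposite signs, while complex conjugation shows that $h_{-1}$ has equal signatures on $H_{\pm\phi}$. These terms cancel. On $H_\pi$ we compare $h_\alpha$ in the same way with $i\,\omega_M(x,\bar y)$, whose signature is zero because conjugation exchanges its positive and negative subspaces.

Thus $\rho_\alpha(M)=\epsilon\sign h_\alpha$. By excision, $0$-surgery on a knot has the same Seifert form as the exterior. So Proposition~\ref{P:knot}, applied to the trefoil, gives $\epsilon=1$.
\end{proof}

\subsection{Cross-sections}

We return to $(X,T)$ and its exterior $E$. The hypothesis on $T$ makes $H_1(\partial E;\Z)\to G$ onto. A $0$-surgery is a manifold $V=E\cup(T^2\times D^2)$ in which $\partial D^2$ is glued to a generator of the kernel. Then $H_1(V;\Z)=G$, and the universal abelian cover is $\wh V=\wh E\cup(\R^2\times D^2)$. The added piece is contractible, so $H^1(\wh E,\partial\wh E)\cong H^1(\wh V)$, and $V$ has the same Seifert form as $E$.

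Let $M\subset V$ be a connected bicollared $3$-manifold dual to $\gamma$, and let $\eta$ be given by $\eta(g)=0$ and $\eta(\mu)=1$. Lift $M$ to the infinite cyclic cover $\wt V=\wh V/\la s\ra$, whose positive generator we call $t$. Let $V_n\subset\wt V$ be the part to the right of $M_n=t^nM$. Hats denote preimages in $\wh V$.

Choosing the first coordinate of $f$ to cut out $\hat M$, we see that the $2$-cycle defining $\omega_M$ also defines $\omega$. So $\sigma_\alpha(X,T)$ is the signature of $h_\alpha$ on the image of $H^1(\wh V)\to H^1(\wh M)$. We must show that restricting to this image does not change the signature.

We use twisted homology with coefficients in modules over $\Lambda=\C[s,s^{-1}]$. Let $\Lambda_\pm=\C((s^{\pm1}))$, and let $\Lambda_\infty$ be the module of all two-sided formal series. Let $\C_\alpha$ be $\C$ with $s$ acting by $\alpha$. The use of such series to study Milnor's pairing comes from \cite{litherland,conway-nagel}.

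\begin{lemma}\label{L:onto}
The map $H_2(M;L)\to H_2(V_0;L)$ is onto for $L=\Lambda_\pm$, for $L=\C_1$, and for $L=\C_\alpha$ with $\alpha$ outside a finite set.
\end{lemma}

\begin{proof}
Ranks of boundary matrices can only drop when a variable is specialized. So $H_2(X;\C)=0$ implies $H_2(X;\C(t))=0$. The two copies of $T^2\times D^2$ exchanged by the surgery, and their common boundary, are acyclic over $\C(t)$ because $\gamma$ is nonzero on them. By Mayer-Vietoris, $H_2(V;L(t))=0$ for $L=\C_1$. The same remark about ranks, applied to the variable $s$, extends this to the other fields $L$ listed.

Hence $H_2(\wt V;L)$ is a finitely generated torsion $L[t,t^{-1}]$-module, and so is finite-dimensional over $L$. It is carried by a compact set, which we can translate into the part $V'$ of $\wt V$ to the left of $M$. The map $H_2(V_0;L)\to H_2(V_0,M;L)\cong H_2(\wt V,V';L)$ factors through $H_2(\wt V;L)$, so it is zero.
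\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
Fix $\alpha\neq1$ outside the finite sets in Lemmas~\ref{L:rho} and~\ref{L:onto}. Let $I$ be the image of $H^1(\wh V_0)\to H^1(\wh M)$. By Lemma~\ref{L:rho}, it suffices to show that
\[
\sigma_\alpha(X,T)=\sign(h_\alpha|_I)=\sign h_\alpha .
\]

The image of $H^1(\wh V_{-n})\to H^1(\wh M)$ is the annihilator of the kernel of $H_1(\wh M)\to H_1(\wh V_{-n})$. These kernels form an increasing chain in a Noetherian $\Lambda$-module. So for large $n$ the image equals that of $H^1(\wh V)$, and $\sigma_\alpha(X,T)$ is the signature of the form on $H^1(\wh V_{-n})$ pulled back from $\wh M$. The $2$-cycles defining $\omega_M$ and $\omega_{M_{-n}}$ are homologous in $\wh V_{-n}$, so the same form is pulled back from $\wh M_{-n}$. Translating by $t^n$ gives the first equality.

For the second, identify $H^1(\wh M)$ with the locally finite homology group $H_2(M;\Lambda_\infty)$ by Poincar\'e duality. This turns $s^*$ into $s^{-1}$. Let $\beta_0\colon H_2(M;\Lambda_\infty)\to H_1(M;\Lambda)=H_1(\wh M)$ be the Bockstein of
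\[
0\to\Lambda\to\Lambda_+\oplus\Lambda_-\xrightarrow{\ +\ }\Lambda_\infty\to0 .
\]
It cuts a locally finite cycle along a lift of a surface dual to $\eta$ and takes the boundary of one half. So $\omega_M(x,y)=\pm\la y,\beta_0x\ra$. Put $q=p_\alpha(s^{-1})$ and $\beta=\beta_0\circ q$. Then \eqref{E:p} becomes
\begin{equation}\label{E:beta}
h_\alpha(x,y)=\pm\la\bar y,\beta x\ra .
\end{equation}
The map $\beta$ is itself a Bockstein, for the sequence pulled back along $q$:
\[
0\to\Lambda\to D\to\Lambda_\infty\to0,\qquad
D=\{(a_+,a_-,c)\in\Lambda_+\oplus\Lambda_-\oplus\Lambda_\infty : a_++a_-=qc\}.
\]
Now $q$ is invertible in $\Lambda_\pm$, and its kernel on $\Lambda_\infty$ is $\C_1\oplus\C_\alpha$. Replacing the coordinate $c$ by $c-q^{-1}a_+-q^{-1}a_-$ therefore gives
\[
D\cong\Lambda_+\oplus\Lambda_-\oplus\C_1\oplus\C_\alpha .
\]
By Lemma~\ref{L:onto}, $H_2(M;D)\to H_2(V_0;D)$ is onto.

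Suppose that $x$ is $h_\alpha$-orthogonal to $I$. By \eqref{E:beta}, $\beta x$ dies in $H_1(\wh V_0)$. So the image of $x$ in $H_2(V_0;\Lambda_\infty)$ comes from $H_2(V_0;D)$, and hence from $H_2(M;D)$. After changing $x$ by an element of $\ker\beta$, which is the radical of $h_\alpha$, we may assume that $x$ dies in $H_2(V_0;\Lambda_\infty)$. It then dies in the compact cobordism $W$ between $M$ and some $M_n$, so it comes from
\[
H_3(W,M;\Lambda_\infty)\cong H^1(\wh W,\wh M_n).
\]
Extending this class by zero over $\wh V_0$ shows that $x\in I$.

So $I^\perp\subset I$ modulo the radical of $h_\alpha$. A nonsingular Hermitian form has the same signature as its restriction to any subspace containing its own orthogonal complement. This gives the second equality.
\end{proof}

\end{document}
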